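\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Coll}{\operatorname{Coll}}

\begin{document}

\title{The abstract Ellentuck theorem for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a topological Ramsey space $\Sp$ such that, in ZF, if every subset of $\Sp$ is Ramsey then every well-orderable set of reals is countable. Hence the extension of the abstract Ellentuck theorem to arbitrary sets, with or without a parametrization by perfect sets, is equiconsistent over ZF+DC with an inaccessible cardinal. From an inaccessible we also build a model of ZF+DC in which the spaces all of whose subsets are Ramsey are exactly those with the Laver property. As a corollary, the classical Ramsey property for all sets, even together with the perfect set property, implies neither its abstract version, nor the Baire property, nor Lebesgue measurability, nor the polarized partition property for products of finite sets.
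\end{abstract}

\maketitle

\section{Introduction.}

Ellentuck's theorem \cite{Ell} identifies the Ramsey subsets of the space $\N^{[\infty]}$ of infinite sets of natural numbers. The axiom of choice gives sets which are not Ramsey, but Mathias \cite{Mat} proved that there are none in the model which Solovay \cite{Sol} obtained by collapsing an inaccessible cardinal. Shelah \cite{Sh84} showed that the inaccessible is necessary for making all sets Lebesgue measurable, and unnecessary for giving all sets the Baire property. The corresponding question for the Ramsey property goes back to Mathias; see \cite{DK} for a recent discussion.

Ellentuck's theorem is now one instance of an abstract theorem, valid in every space which satisfies a short list of axioms \cite{CS,Tod}. Mijares \cite{Mij} parametrized this theorem with perfect sets, extending results of Miller and Todorcevic \cite{Mil} and of Pawlikowski \cite{Paw}. Following work of Di Prisco, Mijares and Nieto \cite{DMN}, Yung \cite{Yun} recently proved that in Solovay's model every subset of every such space is Ramsey. Let us call this statement the \emph{abstract Ramsey property}. Two questions arise. Does the abstract Ramsey property need the inaccessible? And does it say more than the classical one, or is the choice of the space irrelevant?

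In this work we answer both questions. In section 3 we define a space $\Sp$ from finite combinatorial objects and prove that, if all its subsets are Ramsey, there is no uncountable well-orderable set of reals. So the consistency strength of the abstract Ramsey property is exactly that of an inaccessible cardinal, and this is already so for $\mathbf{\Sigma}^1_3$ sets. This settles the abstract form of Mathias' question. We make no claim about the strength of the classical form.

In section 4 we build a model of ZF+DC in which the following are equivalent for each space $\R$: all subsets of $\R$ are Ramsey; all subsets of $2^\infty\times\R$ are perfectly Ramsey; $\R$ has the Laver property. In section 5 we check that the spaces of Ellentuck, Milliken and Gowers have the Laver property and that $\Sp$ does not. Thus the abstract Ramsey property is strictly stronger than the classical one. In the same model every uncountable set of reals has a perfect subset, while some set is not measurable and lacks the Baire property.

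The first proof ends with the filter of Raisonnier \cite{Rai}. His argument uses measurability to capture a well-ordered set of reals in a narrow slalom, and our task is to obtain enough of such a slalom from a Ramsey space. The second proof uses the method of balanced forcing of Larson and Zapletal \cite{LZ}. Separating regularity properties by a generic set of reals which one forcing cannot reach is an idea of Shelah \cite{Sh85}, who obtained measurability without the Baire property; Laguzzi \cite{Lag} adapted it to Silver measurability. For the Ramsey property, the closest result we know is that of Brendle and Khomskii \cite{BK}, who used the Laver property to separate it from polarized partitions at the second projective level.

\section{Ramsey spaces. Notation and known facts.}

We use the axioms in the form given in \cite{Tod}. Consider a triple $(\R,\leq,(r_n)_n)$, where $\leq$ is a quasi order on $\R$ and $r_n(A)$ is the $n$th \emph{approximation} of $A\in\R$. Let $\mathcal P$ be the set of all approximations. Write $|a|=n$ if $a=r_n(A)$, and $a\sqsubseteq b$ if $a=r_n(A)$ and $b=r_m(A)$ for some $A$ and $n\le m$. Put
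$$[a,A]=\{B\leq A: r_{|a|}(B)=a\},\qquad [n,A]=[r_n(A),A].$$

\begin{itemize}
\item[(A1)] $r_0(A)=\emptyset$; the sequence $(r_n(A))_n$ determines $A$; and if $r_n(A)=r_m(B)$ then $n=m$ and $r_i(A)=r_i(B)$ for $i<n$.
\item[(A2)] There is a quasi order $\leq_{fin}$ on $\mathcal P$, in which each element has finitely many predecessors, such that $A\leq B$ iff $\forall n\exists m\ r_n(A)\leq_{fin}r_m(B)$. Moreover, if $a\sqsubseteq b\leq_{fin}c$ then $a\leq_{fin}d$ for some $d\sqsubseteq c$.
\end{itemize}
Let $\depth_A(a)$ be the least $n$, if there is one, with $a\leq_{fin}r_n(A)$. In the next two axioms, $\depth_A(a)=n$.
\begin{itemize}
\item[(A3)] (i) $[a,B]\neq\emptyset$ for all $B\in[n,A]$. (ii) If $B\leq A$ and $[a,B]\ne\emptyset$, then $[a,A']\subseteq[a,B]$ for some $A'\in[n,A]$.
\item[(A4)] Every $2$-coloring of $\mathcal P$ is constant on $\{r_{|a|+1}(C):C\in[a,B]\}$ for some $B\in[n,A]$.
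\end{itemize}

By a \emph{Ramsey space} we mean a triple satisfying A1--A4 such that $\mathcal P$ is countable and $\R$ is closed as a subset of $\mathcal P^{\N}$. This is the setting of \cite{Yun}. A Ramsey space is thus a Polish space coded by a real, and all topological terms below refer to this Polish topology.

A \emph{neighborhood} is a nonempty set $[a,A]$. A \emph{rectangle} is a product $P\times[a,A]$ of a nonempty perfect subset of the Cantor space $2^\infty$ and a neighborhood; it is always given together with its \emph{stem} $a$. After shrinking a neighborhood $[b,B]$ we may assume that $B\in[b,B]$ and that $b$ is as long as we wish. Note that $\depth_A(r_k(B))\to\infty$ whenever $B\le A$.

A set $\mathcal X\subseteq\R$ is \emph{Ramsey} if for each neighborhood $[a,A]$ there is $B\in[a,A]$ such that $[a,B]$ is contained in or disjoint from $\mathcal X$. A set $\mathcal X\subseteq2^\infty\times\R$ is \emph{perfectly Ramsey} if for each rectangle $P\times[a,A]$ there are a perfect $Q\subseteq P$ and $B\in[a,A]$ such that $Q\times[a,B]$ is contained in or disjoint from $\mathcal X$. In both cases we add the word \emph{null} if disjointness can always be achieved. We need the following theorems of ZFC.

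\begin{thm}[Carlson; see \cite{CS,Tod}]\label{AE}
Borel subsets of a Ramsey space are Ramsey, and the Ramsey null sets form a $\sigma$-ideal.
\end{thm}

\begin{thm}[Mijares \cite{Mij}]\label{PAE}
If $\R$ is a Ramsey space, Borel subsets of $2^\infty\times\R$ are perfectly Ramsey, and the perfectly Ramsey null sets form a $\sigma$-ideal.
\end{thm}

We write $x|_n$ for the first $n$ terms of a sequence $x$, and $K|_n$ for $\{x|_n:x\in K\}$.

\section{A space that needs an inaccessible.}

Our first main result is the following.

\begin{thm}[ZF]\label{main1}
There is a Ramsey space $\Sp$ such that, if every subset of $\Sp$ is Ramsey, then every well-orderable subset of $2^\infty$ is countable.
\end{thm}

As in the space $\R_1$ of Dobrinen and Todorcevic \cite{DoT}, the elements of $\Sp$ will be sequences of finite objects of increasing rank.

\medskip
{\bf Objects.} Fix $\ell\in\N$. We define the \emph{objects of height $\ell$} by recursion on their \emph{rank}, regarding each object as labelled with its height and rank. An object of rank $k+1$ will be a set of objects of rank $k$. Write $v\preceq u$ if $v=u$ or there is a chain $v\in\dots\in u$ of objects of consecutive ranks. An object $u$ of rank $k$ is \emph{homogeneous} for a coloring if, for each $j<k$, all the objects $v\preceq u$ of rank $j$ have the same color.
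\begin{itemize}
\item An object of rank $0$ is a subset of the set $2^\ell$ of binary strings of length $\ell$.
\item An object of rank $1$ is a set of objects of rank $0$ whose union is $2^\ell$.
\item For $k\geq1$, an object of rank $k+1$ is a set of objects of rank $k$ which, for every $2$-coloring of the objects of rank less than $k$, has a homogeneous member.
\end{itemize}
There are finitely many objects of each height and rank. Objects of positive rank are nonempty, so below any object there are objects of all smaller ranks. The \emph{width} of $u$ is the largest cardinality of an object $S\preceq u$ of rank $0$.

The point of the next lemma is that the bound does not depend on the height. Its first step is the pigeonhole argument familiar from forcing with covering norms (see \cite[Chapter 7]{BJ}).

\begin{lem}\label{width}
For $k,r\geq1$ there is a number $w(k,r)$ such that, for every $\ell$ and every $r$-coloring $c$ of the objects of height $\ell$ and rank less than $k$, there is a homogeneous object of height $\ell$, rank $k$ and width at most $w(k,r)$.
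\end{lem}

\begin{proof}
Put $w(1,r)=r$. For $i<r$ let $u_i=\{S\subseteq2^\ell:|S|\leq r,\ c(S)=i\}$. If no $u_i$ covers $2^\ell$, pick $\sigma_i\in 2^\ell\setminus\bigcup u_i$. The set $\{\sigma_i:i<r\}$ belongs to some $u_i$, which is absurd. So some $u_i$ is as required.

Now put $w=w(k+1,r)=w(k,r\cdot2^{r^{k+1}})$, and let $c$ color the objects of rank at most $k$. Let $H$ be the set of objects of rank $k$ and width at most $w$ which are homogeneous for $c$. Each $v\in H$ determines a sequence $t\in r^{k+1}$, where $t(j)$ is the color of the objects $v'\preceq v$ of rank $j$. This divides $H$ into classes $H_t$. If some $H_t$ is an object of rank $k+1$, it is homogeneous and has width at most $w$, and we are done.

Otherwise, for each $t$ there is a $2$-coloring $d_t$ of the objects of rank less than $k$ for which no member of $H_t$ is homogeneous. Apply the induction hypothesis to the product of $c$ and all the $d_t$. We get some $v\in H$ which is homogeneous for every $d_t$. Then $v$ belongs to no $H_t$, a contradiction.
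\end{proof}

Put $w_0=0$ and $w_k=w(k,1)$ for $k\geq1$. At every height there is an object of rank $k$ and width at most $w_k$.

\medskip
{\bf The space.} Let $\Sp$ be the set of sequences $A=(A(k))_{k\in\N}$ of objects such that $A(k)$ has rank $k$ and the heights are strictly increasing. Let $r_n(A)$ consist of the first $n$ terms of $A$. Put $B\leq A$ if each term of $B$ is $\preceq$ some term of $A$, and define $\leq_{fin}$ on approximations in the same way.

\begin{lem}\label{space}
$\Sp$ is a Ramsey space.
\end{lem}

\begin{proof}
Clearly $\Sp$ is closed, has countably many approximations, and satisfies A1 and A2. Suppose that $\depth_A(a)=n$ and let $j=|a|$. Then $j\leq n$. Either $j=n=0$, or the last term of $a$ has the same height as $A(n-1)$. Hence:

\smallskip
$(*)$ If $A'\in[n,A]$ and $C\in[a,A']$, each term of $C$ after $a$ is $\preceq A'(i)$ for some $i\geq n$.
\smallskip

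For A3(i), given $B\in[n,A]$, continue $a$ by choosing below each $B(n+t)$ an object of rank $j+t$.

For A3(ii), let $B\leq A$ and $[a,B]\neq\emptyset$. The height of $B(n)$ is at least that of $A(n)$, so $A'=r_n(A)^\frown(B(n),B(n+1),\dots)$ belongs to $[n,A]$. By $(*)$, $[a,A']\subseteq[a,B]$.

For A4, regard the given coloring of the one-step extensions of $a$ as a coloring of objects of rank $j$. For each $i\geq n$ there is $v_i\in A(i+1)$ such that all objects of rank $j$ below $v_i$ have the same color. This is trivial if $i=j$, and follows from the definition of an object if $i>j$. Choose $n\leq i_0<i_1<\cdots$ for which this color is the same. Continue $r_n(A)$ by choosing below each $v_{i_t}$ an object of rank $n+t$. By $(*)$, the resulting $B\in[n,A]$ is as required.
\end{proof}

An object $u$ of height $\ell$ \emph{holds} $x\in2^\infty$ if $x|_\ell\in S$ for every $S\preceq u$ of rank $0$. We say that $B\in\Sp$ \emph{traps} $x$ if all but finitely many of its terms hold $x$. In that case every $C\leq B$ traps $x$.

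\begin{lem}\label{trap}
Suppose that every subset of $\Sp$ is Ramsey, and let $X\subseteq2^\infty$ be well-ordered. For every $A\in\Sp$ there is $B\leq A$ which traps every element of $X$.
\end{lem}

\begin{proof}
Suppose not. For $B\leq A$, let $x_B$ be the least element of $X$ which $B$ does not trap, and put
$$\mathcal X=\{B\leq A: B(0)\mbox{ holds }x_B\}.$$
Let $B\leq A$ be arbitrary and let $x=x_B$. Choose $1\leq k_0<k_1<\cdots$ such that no $B(k_i)$ holds $x$. Descending from $B(k_i)$ toward an object of rank $0$ which does not hold $x$, we find $C(i)\preceq B(k_i)$ of rank $i$ which does not hold $x$. This defines $C\leq B$. Since there is an object of rank $1$ below $B(k_0)$, some $S\preceq B(k_0)$ of rank $0$ does hold $x$. Let $C'\leq B$ be obtained from $C$ by replacing $C(0)$ with $S$.

Both $C$ and $C'$ trap all the predecessors of $x$, and neither traps $x$. So $x_C=x_{C'}=x$, whence $C\notin\mathcal X$ and $C'\in\mathcal X$. As $B$ was arbitrary, $\mathcal X$ is not Ramsey.
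\end{proof}

We now combine this lemma with Raisonnier's filter \cite{Rai} and with Mathias' argument on filters and the Ramsey property \cite{Mat75}.

\begin{proof}[Proof of theorem \ref{main1}]
Suppose that every subset of $\Sp$ is Ramsey and that $X\subseteq2^\infty$ is well-ordered and uncountable. For a set $F$ of binary sequences of the same length, finite or infinite, let $\Delta(F)$ be the set of places at which two distinct members of $F$ first differ. If $F$ is finite then $|\Delta(F)|\leq|F|$, and if $\Delta(F)$ is finite then so is $F$.

Let $\mathcal F$ be the family of all $e\subseteq\N$ such that $X$ is covered by a sequence of closed sets $F_i$ with $\Delta(F_i)\subseteq e$. It is closed under supersets and, by intersecting covers, under finite intersections. Its members are infinite, since a countable union of finite subsets of $2^\infty$ is countable in ZF.

For $D=\{m_0<m_1<\cdots\}\subseteq\N$ put
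$$e(D)=[0,m_0)\cup[m_1,m_2)\cup[m_3,m_4)\cup\cdots.$$
Let $D_B$ be the set of heights of the terms of $B\in\Sp$. Every infinite subset of $D_B$ is $D_C$ for some $C\leq B$. Since $\{B:e(D_B)\in\mathcal F\}$ is Ramsey, there is $D=\{m_0<m_1<\cdots\}$ such that the truth value of $e(D')\in\mathcal F$ is the same for all infinite $D'\subseteq D$. This value is false, because $e(D)\cap e(D\setminus\{m_0\})$ is finite. A set which misses infinitely many intervals $[m_n,m_{n+1})$ is contained in $e(D')$ for some infinite $D'\subseteq D$. Therefore:
\begin{equation}\label{meets}
\mbox{each member of $\mathcal F$ meets $[m_n,m_{n+1})$ for all large $n$.}
\end{equation}

Put $t_k=k+w_0+\dots+w_k$. Choose $A\in\Sp$ such that $A(k)$ has height $m_{t_k}$ and width at most $w_k$. By lemma \ref{trap}, some $B\leq A$ traps every element of $X$. Let $\ell_i$ be the height of $B(i)$, let $k_i$ be such that $B(i)\preceq A(k_i)$, and pick $S_i\preceq B(i)$ of rank $0$. Then $|S_i|\leq w_{k_i}$. Define
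$$e=\bigcup_{i\geq1}\big(\Delta(S_i)\cap[\ell_{i-1},\ell_i)\big).$$
The closed sets
$$F_{i,\sigma}=\{x: x|_{\ell_i}=\sigma\mbox{ and }x|_{\ell_n}\in S_n\mbox{ for all }n>i\}\qquad(i\in\N,\ \sigma\in2^{\ell_i})$$
cover $X$ and satisfy $\Delta(F_{i,\sigma})\subseteq e$. So $e\in\mathcal F$. On the other hand, below $\ell_i$ there are $t_{k_i}$ intervals $[m_n,m_{n+1})$ and at most $w_0+\dots+w_{k_i}$ elements of $e$. So $e$ misses at least $k_i$ of these intervals, for every $i$. This contradicts \eqref{meets}.
\end{proof}

\begin{cor}[ZF+DC]\label{inacc}
If every $\mathbf\Sigma^1_3$ subset of $\Sp$ is Ramsey, then $\omega_1$ is inaccessible in $L[z]$ for every real $z$.
\end{cor}

\begin{proof}
Run the proof with $X=2^\infty\cap L[z]$ and its canonical $\Sigma^1_2(z)$-good well-order. The Ramsey property was applied to two sets. The set $\mathcal X$ of lemma \ref{trap} is $\mathbf\Sigma^1_2$. That a given sequence of closed sets covers $X$ is a $\Pi^1_2(z)$ statement, so $\{B:e(D_B)\in\mathcal F\}$ is $\mathbf\Sigma^1_3$. Hence $2^\infty\cap L[z]$ is countable for every $z$. As $\omega_1$ is regular, the conclusion follows in the usual way.
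\end{proof}

\section{Separating the spaces.}

For $h\in\N^\N$ let $\Pi_h=\{y\in\N^\N:\forall n\ y(n)\leq h(n)\}$. A closed set $K\subseteq\Pi_h$ is \emph{thin} if for some $k$, called an \emph{exponent} of $K$, each $K|_n$ has at most $(n+2)^k$ elements. We code $K$ by the sequence $(K|_n)_n$.

We say that a Ramsey space has the \emph{Laver property} if, for every neighborhood $[a,A]$, every $h$ and every continuous $f:[a,A]\to\Pi_h$, some neighborhood $[b,B]\subseteq[a,A]$ is mapped by $f$ into a thin set. This is a topological form of the Laver property of forcing notions. Our second main result is:

\begin{thm}\label{main2}
If ZFC with an inaccessible cardinal is consistent, then so is ZF+DC together with the following statements.
\begin{itemize}
\item[(a)] If a Ramsey space $\R$ has the Laver property, every subset of $2^\infty\times\R$ is perfectly Ramsey. In particular, every subset of $\R$ is Ramsey.
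\item[(b)] Every other Ramsey space has a subset which is not Ramsey.
\item[(c)] Every uncountable subset of $2^\infty$ contains a perfect set.
\item[(d)] For every $h$ there is $Y\subseteq\Pi_h$ such that each analytic subset of $Y$ or of $\Pi_h\setminus Y$ is covered by countably many thin sets.
\end{itemize}
\end{thm}

We first prove some lemmas on rectangles, then transfer them to Solovay's model, and finally force over that model. The unparametrized part of (a) can be obtained from theorem \ref{AE} alone, by deleting the factor $2^\infty$ throughout.

\medskip
{\bf Rectangles.} We work in ZFC with a fixed Ramsey space $\R$. For a perfect set $P$ and $u\in2^{n}$, let $P(u)$ be the part of $P$ reached by following $u$ through the first $n$ splittings of its tree. A family $\mathcal D$ of rectangles is \emph{purely dense} if every rectangle contains one with the same stem, all of whose subrectangles with that stem belong to $\mathcal D$. The next lemma is the fusion argument of \cite{Mij}.

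\begin{lem}\label{fusion}
Let $\mathcal D_n$, $n\in\N$, be purely dense. For each rectangle $P\times[a,A]$ there are a perfect $Q\subseteq P$ and $B\in[a,A]$ such that $Q(u)\times[b,B]\in\mathcal D_n$ whenever $a\sqsubseteq b$, $\depth_B(b)=n\geq|a|$ and $u\in2^n$.
\end{lem}

\begin{proof}
Start with $Q_{|a|}=P$ and $B_{|a|}\in[a,A]$. At step $n$ there are finitely many pairs $(u,b)$ with $u\in2^n$, $a\sqsubseteq b$ and $\depth_{B_n}(b)=n$. Treat them in turn, using pure density and A3. This gives $Q_{n+1}$ and $B_{n+1}\in[n,B_n]$ such that $Q_{n+1}(u)\subseteq Q_n(u)$ for all $u\in 2^n$ and, for all these pairs, every subrectangle of $Q_{n+1}(u)\times[b,B_{n+1}]$ with stem $b$ is in $\mathcal D_n$. Let $Q=\bigcap_nQ_n$ and let $B$ be the limit of the $B_n$.
\end{proof}

Call these sets $Q(u)\times[b,B]$ the \emph{$n$-cells}. They are relatively open in $Q\times[a,B]$, and each point of $Q\times[a,B]$ lies in an $n$-cell for infinitely many $n$.

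Let $\mathbb Q$ be the set of rectangles, ordered by inclusion. A rectangle \emph{captures} a dense open set $D\subseteq\mathbb Q$ if it is covered by relatively open subsets, each contained in a member of $D$. This property passes to subrectangles. It is a parametrized form of Mathias' notion \cite{Mat}; compare \cite{DMN,Yun}.

\begin{lem}\label{capture}
The rectangles capturing a given dense open $D\subseteq\mathbb Q$ form a purely dense family.
\end{lem}

\begin{proof}
Given $P\times[a,A]$, apply lemma \ref{fusion}, taking for each $\mathcal D_n$ the family of rectangles which either belong to $D$ or contain no member of $D$ with the same stem. Let $O\subseteq Q\times[a,B]$ be the union of the cells which belong to $D$.

Any subrectangle of $Q\times[a,B]$ contains some $S\times[b,C]\in D$. By shrinking, we may assume that $a\sqsubseteq b$, that $n=\depth_B(b)\geq|a|$, and that $S\subseteq Q(u)$ for some $u\in2^n$. Then the cell $Q(u)\times[b,B]$ belongs to $D$. So $O$ meets every subrectangle of $Q\times[a,B]$. By theorem \ref{PAE}, $O$ contains a rectangle with stem $a$, and this rectangle captures $D$.
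\end{proof}

\begin{lem}\label{rectLaver}
Suppose that $\R$ has the Laver property and that $f:P\times[a,A]\to\Pi_h$ is continuous. Then $f$ maps some subrectangle into a thin set.
\end{lem}

\begin{proof}
For $k\geq|a|$, let $E_k$ be the set of $(x,B)\in P\times[a,A]$ such that, for every $n$, the set $\{f(x,C)|_n:C\in[k,B]\}$ has at most $(n+2)^k$ elements.

The set $E_k$ is closed. Indeed, finitely many distinct values $f(x,C_i)|_n$ are determined by $x|_m$ and the $r_m(C_i)$, for some $m\geq k$. If $B'$ is close enough to $B$, each $r_m(C_i)$ has finite depth in $B'$, so by A3(i) it extends to an element of $[k,B']$. Thus the same values occur for all $(x',B')$ near $(x,B)$.

The Laver property, applied to the maps $f(x,\cdot)$, shows that $\bigcup_kE_k$ meets every subrectangle of $P\times[a,A]$. By theorem \ref{PAE}, some $E_k$ contains a rectangle $S\times[b,B]$. We may assume that $B\in[b,B]$ and $|b|\geq k$. For $x\in S$, the set $T_x(n)=\{f(x,C)|_n:C\in[b,B]\}$ then has at most $(n+2)^k$ elements.

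The map $x\mapsto(T_x(n))_n$ is Borel, so after shrinking $S$ it is continuous. Then $T_x(n)$ depends only on $x|_{m_n}$, for some increasing sequence $(m_n)_n$. Shrink $S$ again so that each $S|_{m_n}$ has at most $n+1$ elements. The closure of the image of $S\times[b,B]$ is now thin.
\end{proof}

\begin{lem}\label{cover}
Suppose that $\R$ has the Laver property and let $h$ be in the ground model. Then $\mathbb Q$ forces that every thin subset of $\Pi_h$ is contained in a thin subset of $\Pi_h$ coded in the ground model.
\end{lem}

\begin{proof}
First let $h'$ be any function in the ground model and let $\dot y$ be a name for a point of $\Pi_{h'}$. Let $D_n$ be the set of rectangles deciding $\dot y|_n$. By lemmas \ref{fusion} and \ref{capture}, any rectangle contains a rectangle $R$ capturing all the $D_n$. For $v\in R$, let $f(v)|_n$ be the value decided by a member of $D_n$ which contains a relatively open set around $v$. Every nonempty relatively open subset of $R$ contains a rectangle, so $f$ is well defined and continuous. By lemma \ref{rectLaver}, $f$ maps some rectangle $R'\subseteq R$ into a thin set $T$. For each $n$, the conditions forcing $\dot y|_n\in T|_n$ are dense below $R'$. Hence each point of $\Pi_{h'}$ in the extension lies in a thin set of the ground model.

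Now let $K\subseteq\Pi_h$ be thin in the extension, with exponent $k$. Number the subsets of $\Pi_h|_n$, and let $y(n)$ be the number of $K|_n$. Then $y$ is bounded by a function of the ground model, so it lies in a thin set $T$ of the ground model. Let $U_n$ be the union of those subsets of $\Pi_h|_n$ which have at most $(n+2)^k$ elements and whose number is $y'(n)$ for some $y'\in T$. The sizes of the $U_n$ are polynomially bounded, and $\{x\in\Pi_h:\forall n\ x|_n\in U_n\}$ is the required set.
\end{proof}

{\bf Solovay's model.} Let $\kappa$ be inaccessible in $L$, let $g$ be generic over $L$ for $\Coll(\omega,{<}\kappa)$, and let $W=L(\mathbb R)^{L[g]}$. For a real $z$, call a set \emph{$z$-definable} if it is definable in $W$ from $z$ and ordinals. We use the following facts from \cite{Sol}, where $N=L[z]$.
\begin{itemize}
\item[(S1)] $W$ satisfies ZF+DC, and each of its elements is $z$-definable for some real $z$. The cardinal $\kappa$ is inaccessible in $N$, and every set of size less than $\kappa$ in $N$ is countable in $W$.
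\item[(S2)] For every $z$-definable set $E$ of reals there is a formula $\psi$, with parameters in $N$, such that $v\in E$ iff $N[v]\models\psi(v)$.
\item[(S3)] If moreover $E\neq\emptyset$, there are $\lambda<\kappa$ and a $\Coll(\omega,\lambda)$-name $\tau\in N$ such that $\tau^H\in E$ for every $N$-generic filter $H\in W$.
\end{itemize}
Being a Ramsey space and having the Laver property are $\Pi^1_3$ properties of the code of a space. So they have the same meaning in $W$ and in $L[g]$, and by Shoenfield's theorem they pass from $W$ down to any $N$ containing the code.

Suppose that $\R$ is coded in $N$. A point $v\in2^\infty\times\R$ of $W$ is \emph{generic over $N$} if the members of $\mathbb Q^N$ which contain $v$, when reinterpreted in $W$, form an $N$-generic filter. The corresponding extension is then $N[v]$.

\begin{lem}\label{generic}
In $W$, each rectangle coded in $N$ contains a rectangle with the same stem all of whose points are generic over $N$.
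\end{lem}

\begin{proof}
Enumerate in $W$ the dense open subsets of $\mathbb Q^N$ which belong to $N$, and let $D_n$ be the intersection of the first $n$ of them. Carry out the construction of lemma \ref{fusion}, performing step $n$ inside $N$ with the family of rectangles capturing $D_n$. Let $v$ be a point of the limit rectangle. For infinitely many $n$, $v$ lies in a rectangle of $N$ which captures $D_n$ in $N$. In $N$ that rectangle is covered by a sequence of members of $D_n$, and this $\mathbf\Pi^1_1$ fact persists in $W$. So $v$ lies in a member of every dense open set of $N$.

If $v\in R_0\cap R_1$ with $R_0,R_1\in\mathbb Q^N$, apply this to the set of rectangles contained in or disjoint from $R_0\cap R_1$, which is dense by theorem \ref{PAE}. It follows that the members of $\mathbb Q^N$ containing $v$ form a filter.
\end{proof}

We obtain the parametrized version of Yung's theorem.

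\begin{cor}\label{Solovay}
In $W$, for every Ramsey space $\R$, all subsets of $2^\infty\times\R$ are perfectly Ramsey.
\end{cor}

\begin{proof}
Given $\mathcal X$ and a rectangle, choose $z$ such that $\mathcal X$ is $z$-definable and both $\R$ and the rectangle are coded in $N=L[z]$. Let $R$ be given by lemma \ref{generic} and $\psi$ by S2. A point of $R$ is in $\mathcal X$ iff it lies in one of the countably many members of $\mathbb Q^N$ which force $\psi$ of the generic point. So $\mathcal X\cap R$ is Borel, and theorem \ref{PAE} applies in $L[g]$.
\end{proof}

{\bf The forcing.} Work in $W$. Let $J=\N^\N\times\omega_1$, and write $h_j$ for the first coordinate of $j\in J$. A \emph{piece} with \emph{index} $j$ is a set $\{j\}\times K$ with $K\subseteq\Pi_{h_j}$ thin. A set is \emph{small} if it is a countable union of pieces. Let $\mathbb P$ be the set of pairs $p=(Y_p,Z_p)$ of small sets with $Y_p\subseteq Z_p$. Put $q\leq p$ if
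$$Z_p\subseteq Z_q,\qquad Y_q\cap Z_p=Y_p,\qquad Y_q\setminus Y_p\mbox{ is small}.$$
The last clause will allow us to use compactness. The \emph{support} of $p$ is the projection of $Z_p$ to $J$, a countable set. For $I\subseteq J$, let $p|I$ be the restriction of $p$ to the indices in $I$.

The coordinatewise union of a decreasing sequence of conditions is a lower bound for it. So if $G\subseteq\mathbb P$ is generic over $W$, then $W[G]$ satisfies DC and has no new countable sequences of elements of $W$. In $W[G]$ put
$$Y^j=\{y:\exists p\in G\ (j,y)\in Y_p\},\quad \mathcal Y=\{Y^j:j\in J\},\quad \Omega=\mathbb R\cup\mathcal Y^\N .$$
Our model is $M=L(\Omega)$. It contains $W$ and has the same reals.

Say that a $\mathbb P$-name $\dot X$ for a set of reals is \emph{supported by} $I\subseteq J$ if, for each real $v$, whenever $p$ decides $v\in\dot X$, so does $p|I$.

\begin{lem}\label{support}
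$M$ satisfies ZF+DC, and every set of reals in $M$ has a name supported by a countable set.
\end{lem}

\begin{proof}
In $M$ there is a surjection $F:\mathrm{Ord}\times\Omega^{<\omega}\to M$ definable from $\Omega$. Also, every countable sequence from $\Omega^{<\omega}$ in $W[G]$ is coded by two elements of $\Omega$, and so belongs to $M$. Given an instance of DC in $M$, choose in $W[G]$ a solution $(F(\xi_n,t_n))_n$ in which each $\xi_n$ is least possible, given $t_n$ and the earlier terms. This solution is recovered in $M$ from $(t_n)_n$.

A set of reals in $M$ is definable in $W[G]$ from ordinals, a real, $\mathcal Y$, and a sequence $(Y^{j_n})_n$ with $(j_n)_n\in W$. Let $\dot X$ be the name given by this definition and let $I=\{j_n:n\in\N\}$. Suppose that $p$ and some $q\leq p|I$ decide $v\in\dot X$ in opposite ways. There is a permutation of $J$ which preserves first coordinates, fixes $I$ pointwise, and moves the rest of the support of $q$ off the support of $p$. It induces an automorphism of $\mathbb P$ fixing the names of all the parameters. The image of $q$ is compatible with $p$ and makes the same decision as $q$, a contradiction.
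\end{proof}

For the next two lemmas fix a name $\dot X$ supported by a countable set $I$, and a condition $p$. Enlarging $I$, assume that it contains the support of $p$. Call $N=L[z]$ \emph{suitable} if $\dot X$ is $z$-definable and $N$ contains an enumeration of $I$ and sequences of pieces with unions $Y_p$ and $Z_p$. Suitable models exist, and $N[v]$ is suitable whenever $N$ is suitable and $v$ is a real.

For suitable $N$, let $Z^N$ be the union of all pieces coded in $N$ with index in $I$. This set is small by S1, and
$$p^N=(Y_p,Z^N)\leq p.$$
A \emph{description} is a sequence $(K_n,L_n)_n$ of pairs of pieces with indices in $I$, such that each $K_n$ is disjoint from $Z^N$ and occurs among the $L_m$. It describes the condition
$$\Big(Y_p\cup\bigcup_nK_n,\ Z^N\cup\bigcup_nL_n\Big).$$
The conditions described in this way are exactly those below $p^N$ with support contained in $I$. Using the enumeration of $I$, we treat descriptions as reals.

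\begin{lem}\label{disjoint}
Let $\tau,\tau'\in N$ be names for $\Coll(\omega,\lambda)$ and $\Coll(\omega,\lambda')$, where $\lambda,\lambda'<\kappa$, which every $N$-generic filter in $W$ evaluates as descriptions. If $H\times H'\in W$ is $N$-generic, each piece $K_n$ of $\tau^H$ is disjoint from each piece $L_m$ of $\tau'^{H'}$.
\end{lem}

\begin{proof}
Suppose that these pieces are $\{j\}\times K$ and $\{j\}\times L$, and that they meet. Some $(s,s')\in H\times H'$ decides their index and an exponent of $L$, and forces $\dot K|_i\cap\dot L|_i\neq\emptyset$ for all $i$. In $N$ choose $s'\geq s'_0\geq s'_1\geq\cdots$ such that $s'_i$ decides $\dot L|_i$. The decided values are the levels $T|_i$ of a thin set $T\subseteq\Pi_{h_j}$ coded in $N$. Since $\{j\}\times T\subseteq Z^N$, we have $K\cap T=\emptyset$. By compactness $K|_i\cap T|_i=\emptyset$ for some $i$, and some $t\leq s$ in $H$ forces this. Then $(t,s'_i)$ forces $\dot K|_i\cap\dot L|_i=\emptyset$, a contradiction.
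\end{proof}

\begin{lem}\label{decide}
If $N$ is suitable and $v\in N$ is a real, then $p^N$ decides $v\in\dot X$.
\end{lem}

\begin{proof}
Otherwise, since $\dot X$ is supported by $I$, there are descriptions of conditions forcing $v\in\dot X$ and descriptions of conditions forcing $v\notin\dot X$. Both sets of descriptions are $z$-definable. Apply S3 to each, and evaluate the two names by mutually generic filters. We get $q,q'\leq p^N$ which make opposite decisions. By lemma \ref{disjoint}, the small set $Y_q\setminus Y_p$ is disjoint from $Z_{q'}$, and the small set $Y_{q'}\setminus Y_p$ is disjoint from $Z_q$. So $(Y_q\cup Y_{q'},Z_q\cup Z_{q'})$ extends both $q$ and $q'$, which is impossible.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
We check (a)--(d) in $M$.

\smallskip
\textbf{(a)} Let $\R$ have the Laver property. Fix a name $\dot X$ for a subset of $2^\infty\times\R$ supported by a countable set, a rectangle $R$, and a condition $p$. Take $I$ as above, and a suitable $N$ in which $\R$ and $R$ are coded. By lemma \ref{generic}, shrink $R$, keeping its stem, so that all its points are generic over $N$.

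Let $v\in R$. Since $h_j\in N$ for all $j\in I$, lemma \ref{cover} gives $Z^{N[v]}=Z^N$. So $p^{N[v]}=p^N$. By lemma \ref{decide}, applied to $N[v]$, the single condition $p^N$ therefore decides $v\in\dot X$ for every $v\in R$. The set $\{v\in R:p^N\Vdash v\in\dot X\}$ belongs to $W$. By corollary \ref{Solovay}, there is a rectangle $R'\subseteq R$ with the same stem which is contained in this set or disjoint from it. Then $p^N$ forces $R'\subseteq\dot X$ or forces $R'\cap\dot X=\emptyset$. Now (a) follows by density and lemma \ref{support}.

\smallskip
\textbf{(d)} Take $j$ with $h_j=h$ and let $Y=Y^j$. Let $E\subseteq\Pi_h$ be an analytic set which is not covered by countably many thin sets. Note that $E\in W$. Given $p$, there are distinct $y,y'\in E$ with $(j,y),(j,y')\notin Z_p$. Add both pairs to $Z_p$ and only the first to $Y_p$. This extension of $p$ forces $y\in Y^j$ and $y'\notin Y^j$. So $E$ meets both $Y$ and its complement.

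\smallskip
\textbf{(b)} Let $f:[a,A]\to\Pi_h$ witness the failure of the Laver property, and let $Y$ be given by (d). If $f^{-1}(Y)$ were Ramsey, there would be $B\in[a,A]$ such that the image of $[a,B]$ is covered by thin sets $K_n$, $n\in\N$. By theorem \ref{AE}, one of the closed sets $[a,B]\cap f^{-1}(K_n)$ would contain a neighborhood. This contradicts the choice of $f$.

\smallskip
\textbf{(c)} Fix a name $\dot X$ for a subset of $2^\infty$ supported by a countable set, and a condition $p$. Take $I$ as above and a suitable $N$. If $p^N$ forces $\dot X\subseteq N$, it forces $\dot X$ to be countable. Otherwise there are a real $x\notin N$ and a description of a condition forcing $x\in\dot X$. Apply S3 to the set of all such pairs, obtaining $\Coll(\omega,\lambda)$-names $\dot x$ and $(\dot K_n,\dot L_n)_n$.

In $W$ choose $s_u\in\Coll(\omega,\lambda)$ for $u\in2^{<\infty}$, decreasing along the tree, such that for $u\in2^m$:
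\begin{itemize}
\item[(i)] $s_u$ decides $\dot x|_m$ and, for each of $\dot K_n$ and $\dot L_n$ with $n\leq m$, its index, an exponent, and its restriction to the first $2^m$ coordinates;
\item[(ii)] for all $u'\in2^m\setminus\{u\}$, the pair $(s_u,s_{u'})$ belongs to the first $m$ dense open subsets of $\Coll(\omega,\lambda)^2$, in a fixed enumeration of those in $N$.
\end{itemize}
The branches $y\in2^\infty$ give pairwise mutually generic filters, and hence reals $x_y\notin N$ and descriptions $(K^y_n,L^y_n)_n$ of conditions $q_y\Vdash x_y\in\dot X$. The map $y\mapsto x_y$ is continuous. It is injective, because mutually generic extensions of $N$ have no new real in common. So its range is perfect, and it is enough to find a condition below all the $q_y$.

For $|u|\geq n$, let $K_{n,u}$ and $L_{n,u}$ be the unions of the sets $K_n^y$ and $L_n^y$, respectively, over all $y$ extending $u$. These sets are pieces. Indeed, by (i) the sets $K_n^y$ in question have a common index and exponent and depend continuously on $y$, so their union is compact. Their restrictions to the first $i\geq1$ coordinates take at most $2i$ values, again by (i), so the union is thin. The same holds for $L_{n,u}$. Therefore
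$$q=\Big(Y_p\cup\bigcup_{|u|\geq n}K_{n,u},\ Z^N\cup\bigcup_{|u|\geq n}L_{n,u}\Big)$$
is a condition. Fix $y$. Clearly $Z_{q_y}\subseteq Z_q$. Moreover $Y_q$ is the union of $Y_{q_y}$ and the set
$$\bigcup_{y'\neq y}\bigcup_nK_n^{y'}=\bigcup\{K_{n,u}:|u|\geq n,\ u\neq y|_{|u|}\}.$$
The right side shows that this set is small. The left side and lemma \ref{disjoint} show that it is disjoint from $Z_{q_y}$. Hence $q\leq q_y$, as required.
\end{proof}

\section{Concrete spaces and consequences.}

We begin with the consistency strength of the abstract Ramsey property.

\begin{cor}\label{equi}
The following theories are equiconsistent:
\begin{itemize}
\item[(a)] ZFC + there is an inaccessible cardinal.
\item[(b)] ZF + DC + for every Ramsey space $\R$, every subset of $2^\infty\times\R$ is perfectly Ramsey.
\item[(c)] ZF + DC + every subset of every Ramsey space is Ramsey.
\item[(d)] ZFC + every $\mathbf\Sigma^1_3$ subset of $\Sp$ is Ramsey.
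\end{itemize}
\end{cor}

\begin{proof}
By corollary \ref{Solovay}, (b) and (c) hold in $W$, and (d) holds in $L[g]$. By corollary \ref{inacc}, each of (b), (c) and (d) implies that $\omega_1$ is inaccessible in $L$.
\end{proof}

Next we see what theorem \ref{main2} says about specific spaces. For $k\geq1$, $FIN_k$ is the set of finitely supported maps $\N\to\{0,\dots,k\}$ which attain $k$, and $T$ is the operation which lowers each positive value by one. The space $FIN_k^{[\infty]}$ consists of the \emph{block sequences}, that is, the infinite sequences in $FIN_k$ in which each support lies entirely below the next. Here $B\leq A$ means that each term of $B$ is a sum of images of distinct terms of $A$ under powers of $T$, and the approximations are the initial segments. This is a Ramsey space, by the theorems of Milliken for $k=1$ and of Gowers and Todorcevic in general (see \cite{Tod}). For $\N^{[\infty]}$, the next lemma is the well-known Laver property of Mathias forcing.

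\begin{lem}\label{examples}
The spaces $\N^{[\infty]}$ and $FIN_k^{[\infty]}$ have the Laver property. The space $\Sp$ does not.
\end{lem}

\begin{proof}
Let $f:[a,A]\to\Pi_h$ be continuous, where $[a,A]\subseteq FIN_k^{[\infty]}$. Let $D_0$ consist of the terms of $A$ whose supports lie above those of $a$. Suppose that $(b_0,\dots,b_{i-1})^\frown D\leq D_0$. Every block sequence below $(b_0,\dots,b_{i-1})^\frown D$ has the form
$$c^\frown\big(v+T^j(d_0)\big)^\frown(d_1,d_2,\dots),$$
as one sees by looking at its first term which involves $D$. Here $(d_n)_n\leq D$, $j<k$, the finite block sequence $c$ and the possibly zero vector $v$ above it are built from $b_0,\dots,b_{i-1}$, and either $j=0$ or $v$ attains $k$. The number $m_i$ of such triples $(c,v,j)$ depends only on $i$ and $k$, and $m_0=1$. After prefixing $a$, each triple defines a continuous map $\sigma:[\emptyset,D]\to[a,A]$.

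Fix $0=n_0<n_1<\cdots$ with $m_i\leq n_i+1$. Given $b_0,\dots,b_{i-1}$ and $D_i$, use theorem \ref{AE} to find $D'_i\leq D_i$ such that all the $m_i$ maps $C\mapsto f(\sigma(C))|_{n_{i+1}}$ are constant on $[\emptyset,D'_i]$. Let $b_i$ be the first term of $D'_i$ and let $D_{i+1}$ be the rest. Put $B=a^\frown(b_i)_i$. For $n_i\leq n\leq n_{i+1}$, the map $C\mapsto f(C)|_n$ takes at most $m_i\leq n+1$ values on $[a,B]$. So the closure of the image of $[a,B]$ is thin. For $\N^{[\infty]}$, argue in the same way with the maps $C\mapsto a\cup c\cup C$, where $c\subseteq\{b_0,\dots,b_{i-1}\}$.

For $\Sp$, take $A$ such that $A(k)$ has width at most $w_k$ and a height $\ell_k$ with $2^{\ell_k}\geq2^kw_k$. For $C\leq A$, let $f(C)(k)$ be a positive integer coding the term of $C$ of height $\ell_k$, or $0$ if there is no such term. Then $f$ is a continuous map into some $\Pi_h$. Consider a neighborhood $[b,B]\subseteq[\emptyset,A]$. We may assume that $B\in[b,B]$ and $j=|b|\geq1$. Let $i>j$ and let $\ell_k$ be the height of $B(i)$.

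Given $\sigma\in2^{\ell_k}$, color the objects of rank $0$ according to whether they contain $\sigma$. A homogeneous member of $B(i)$ has positive rank, so some object of rank $0$ below it contains $\sigma$, and hence all do. Thus there is $u\preceq B(i)$ of rank $j$ such that every $S\preceq u$ of rank $0$ contains $\sigma$. A single $u$ serves at most $w_k$ strings $\sigma$. So there are at least $2^k$ objects of rank $j$ below $B(i)$, and each of them is $C(j)$ for some $C\in[b,B]$. Hence, for infinitely many $k$, $f(C)(k)$ takes at least $2^k$ values on $[b,B]$. The image of $[b,B]$ is therefore contained in no thin set.
\end{proof}

\begin{cor}\label{sep}
The following theory is equiconsistent with ZFC plus an inaccessible cardinal: ZF + DC together with the statements below.
\begin{itemize}
\item[(a)] All subsets of $\N^{[\infty]}$ and of each $FIN_k^{[\infty]}$ are Ramsey, and all subsets of their products with $2^\infty$ are perfectly Ramsey.
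\item[(b)] Every uncountable set of reals contains a perfect set.
\item[(c)] Some subset of $\Sp$ is not Ramsey.
\item[(d)] Some subset of $2^\infty$ is not Lebesgue measurable and does not have the Baire property.
\item[(e)] For every $h$ there is a $2$-coloring of $\Pi_h$ which is not constant on any product $\prod_nH_n\subseteq\Pi_h$ of two-element sets.
\end{itemize}
\end{cor}

\begin{proof}
Statements (a), (b) and (c) hold in $M$ by theorem \ref{main2} and lemma \ref{examples}. A thin set meets any product of two-element sets, in particular $2^\infty$, in a set which is nowhere dense in that product and null for its uniform measure. So the sets $Y$ of theorem \ref{main2}(d) witness (d) and (e). Conversely, it is classical that under DC statement (b) makes $\omega_1$ inaccessible in $L$.
\end{proof}

Di Prisco and Todorcevic \cite{DT} proved that the polarized partition property for products of finite sets does not imply that all subsets of $\N^{[\infty]}$ are Ramsey. By (a) and (e), the converse implication fails as well. Our method does not distinguish between two spaces with the Laver property. In particular, we do not know whether, in ZF+DC, the Ramsey property for all subsets of $\N^{[\infty]}$ implies the same for $FIN_1^{[\infty]}$.

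\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BK} J. Brendle and Y. Khomskii, Polarized partitions on the second level of the projective hierarchy, \emph{Ann. Pure Appl. Logic} \textbf{163} (2012), 1345--1357.

\bibitem{CS} T. J. Carlson and S. G. Simpson, Topological Ramsey theory, in \emph{Mathematics of Ramsey Theory}, Springer, 1990, 172--183.

\bibitem{DK} S. Dialiatsis and Y. Khomskii, Combinatorial properties of the Raisonnier filter, arXiv:2602.23340.

\bibitem{DMN} C. A. Di Prisco, J. G. Mijares and J. Nieto, Local Ramsey theory. An abstract approach, arXiv:1506.03488.

\bibitem{DT} C. A. Di Prisco and S. Todorcevic, Souslin partitions of products of finite sets, \emph{Adv. Math.} \textbf{176} (2003), 145--173.

\bibitem{DoT} N. Dobrinen and S. Todorcevic, A new class of Ramsey-classification theorems and their application in the Tukey theory of ultrafilters, Part 1, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 1659--1684.

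\bibitem{Ell} E. Ellentuck, A new proof that analytic sets are Ramsey, \emph{J. Symbolic Logic} \textbf{39} (1974), 163--165.

\bibitem{Lag} G. Laguzzi, On the separation of regularity properties of the reals, \emph{Arch. Math. Logic} \textbf{53} (2014), 731--747.

\bibitem{LZ} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.

\bibitem{Mat75} A. R. D. Mathias, A remark on rare filters, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 1095--1097.

\bibitem{Mat} A. R. D. Mathias, Happy families, \emph{Ann. Math. Logic} \textbf{12} (1977), 59--111.

\bibitem{Mij} J. G. Mijares, Parametrizing the abstract Ellentuck theorem, \emph{Discrete Math.} \textbf{307} (2007), 216--225.

\bibitem{Mil} A. W. Miller, Infinite combinatorics and definability, \emph{Ann. Pure Appl. Logic} \textbf{41} (1989), 179--203.

\bibitem{Paw} J. Pawlikowski, Parametrized Ellentuck theorem, \emph{Topology Appl.} \textbf{37} (1990), 65--73.

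\bibitem{Rai} J. Raisonnier, A mathematical proof of S. Shelah's theorem on the measure problem and related results, \emph{Israel J. Math.} \textbf{48} (1984), 48--56.

\bibitem{Sh84} S. Shelah, Can you take Solovay's inaccessible away?, \emph{Israel J. Math.} \textbf{48} (1984), 1--47.

\bibitem{Sh85} S. Shelah, On measure and category, \emph{Israel J. Math.} \textbf{52} (1985), 110--114.

\bibitem{Sol} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} \textbf{92} (1970), 1--56.

\bibitem{Tod} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Princeton University Press, 2010.

\bibitem{Yun} C. Yung, Every subset of a topological Ramsey space is Ramsey in the Solovay model, arXiv:2609.11866.

\end{thebibliography}

\end{document}
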